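\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbf E}
\newcommand{\uC}{\underline C}

\begin{document}

\title{A Short Proof of the Coding Theorem for Finite State Channels with Deterministic Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the coding theorem of Permuter, Weissman and Goldsmith for finite-state channels in which a fixed function of each output is fed back to the encoder. The decoder scores each sub-block by averaging normalized likelihoods over the states, and multiplies the scores. Markov's inequality and successive conditioning then give the achievable rate, together with the full random coding exponent. The existence of the limits involved is a consequence of the coding theorem, so no superadditivity argument is needed. A random delay yields the formula $C=\lim_{N\to\infty}\frac1N\max I(X^N\to Y^N)$ for an indecomposable channel without intersymbol interference, where the directed information is evaluated with a stationary initial state. An example shows that stationarity cannot be dropped.
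\end{abstract}

\begin{IEEEkeywords}
Feedback capacity, directed information, finite-state channel, code-tree, mismatched decoding, error exponent.
\end{IEEEkeywords}

\section{Introduction}

The capacity of a memoryless channel is the same with and without feedback \cite{Shannon56}, but this is no longer true when the channel has memory. For finite-state channels (FSCs) without feedback, the coding theorem is due to Blackwell, Breiman and Thomasian \cite{BBT58} and to Gallager \cite{Gallager68}. With feedback, Massey \cite{Massey90} proposed that the role of mutual information be played by the directed information
\begin{equation}
I(X^N\to Y^N)\triangleq\sum_{i=1}^N I(X^i;Y_i|Y^{i-1}).
\end{equation}

Permuter, Weissman and Goldsmith \cite{PWG06,PWG09} proved a coding theorem of this form for every FSC whose feedback is a time-invariant function of the output. They deduced a capacity formula for indecomposable channels without intersymbol interference (ISI). Their proof follows Gallager's. It bounds the error of maximum likelihood (ML) decoding, shows by Minkowski's inequality that the resulting exponents are superadditive, and proves that they converge uniformly. A second superadditivity argument treats the directed informations, and a final step compares different initial states.

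Other approaches are known. Tatikonda and Mitter \cite{TM09} treat general channels through code-functions and information densities. Kim \cite{Kim08} gives an alternative proof for a class of stationary channels that includes those without ISI. It uses an ergodic decomposition, strong typicality and Shannon strategies, and its channel model does not include every FSC. Shrader and Permuter \cite{SP09} use concatenated code-trees to handle compound FSCs. Dabora and Goldsmith \cite{DG13} study the role of the initial state in indecomposable channels with feedback.

The proof in this paper rests on the choice of decoder. We cut the block into sub-blocks of length $n$. For each state in which a sub-block might begin, we normalize the corresponding likelihood so that a wrong codeword has mean score at most one. The average of these scores over the $|\cS|$ states still has mean at most one. It is also at least $1/|\cS|$ times the score for the true state. The decoder can therefore treat the channel as if it were memoryless, at a cost of $\log|\cS|$ bits per sub-block. Apart from basic properties of entropy, we use only the inequalities of Markov and Fano.

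Each ingredient has a precedent. Code-trees go back to Shannon \cite{Shannon58}, and Lemma \ref{l_strategy} below is known \cite{Kramer03,TM09,Kim08}. The parameter $\rho$, the tilted likelihood and the expurgation step are Gallager's \cite{Gallager68}. Lomnitz and Feder \cite{LF12} derive the memoryless coding theorem by applying Markov's inequality to a normalized likelihood. Normalizing several metrics and then merging them is a device from universal decoding \cite{AZ08,EF26}. Stiglitz \cite{Stiglitz66} used one memoryless metric against a varying state, and Chen and Sakai \cite[Lemma 3]{CS26} analyze an outer code for an FSC by conditioning on one sub-block at a time, with hard decisions. Our random delay serves the same purpose as the block shifts in \cite{Kim08}. The contribution here is to merge the metrics within each sub-block, which makes most of the earlier proof unnecessary and loses nothing in rate or exponent.

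Section \ref{s_model} sets up the model and Section \ref{s_main} lists the results. Section \ref{s_prop} contains two short lemmas. Achievability is proved in Section \ref{s_ach}, the converse in Section \ref{s_conv}, and the capacity formula in Section \ref{s_ind}. Section \ref{s_concl} concludes.

\section{Channel Model and Preliminaries}\label{s_model}

We write $x^i=(x_1,\dots,x_i)$ and $x_i^j=(x_i,\dots,x_j)$, and $\log$ is to base 2. The inputs, outputs and states of an FSC lie in finite sets $\mathcal X$, $\mathcal Y$ and $\cS$. Given the message, the past and the current input, the pair $(Y_i,S_i)$ has probability mass function (PMF) $P(y_i,s_i|x_i,s_{i-1})$. After time $i$ the encoder receives $z_i=z(y_i)$, for a fixed function $z$. Whenever $y_i$ and $z_i$ appear in the same formula, they are related in this way.

An $(N,M)$ code consists of maps $x_i(m,z^{i-1})$, for $1\le m\le M$ and $1\le i\le N$, and a decoder $\hat m(y^N)$. Neither terminal is told the initial state. Let $P_{e,m}(s)$ be the probability of error when $m$ is sent and $S_0=s$. A rate $R\geq0$ is \emph{achievable} if there are $(N,\lceil2^{NR}\rceil)$ codes, $N=1,2,\dots$, with $\max_{m,s}P_{e,m}(s)\to0$. The \emph{capacity} $C$ is the supremum of the achievable rates.

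For a PMF $\mu$ of the initial state, put
\begin{equation}
P_\mu(y^n\|x^n)\triangleq\sum_{s_0,\dots,s_n}\mu(s_0)\prod_{i=1}^nP(y_i,s_i|x_i,s_{i-1}).
\end{equation}
A \emph{causal input distribution} is a product of conditional PMFs of the form $Q(x^n\|z^{n-1})=\prod_{i=1}^nQ(x_i|x^{i-1},z^{i-1})$. It gives $(X^n,Y^n)$ the joint PMF $Q(x^n\|z^{n-1})P_\mu(y^n\|x^n)$. A subscript $\mu$ on $P$, $\E$ or $I$ indicates that $S_0\sim\mu$, and a subscript $s$ indicates that $S_0=s$. Define
\begin{align}
\uC_n&\triangleq\frac1n\max_Q\min_sI_s(X^n\to Y^n),\\
C_n(\mu)&\triangleq\frac1n\max_QI_\mu(X^n\to Y^n).
\end{align}
For $0\le\rho\le1$, define the exponents of \cite{PWG06}:\footnote{In \cite[Theorem 9]{PWG06} the first term of $F_n$ is printed with a plus sign. This is a misprint: the bound derived in Appendix C of that paper has the minus sign.}
\begin{align}
E_{o,n}(\rho,Q,s)&\triangleq-\frac1n\log\sum_{y^n}\Big[\sum_{x^n}Q(x^n\|z^{n-1})P_s(y^n\|x^n)^{\frac1{1+\rho}}\Big]^{1+\rho},\\
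F_n(\rho)&\triangleq-\frac{\rho\log|\cS|}{n}+\max_Q\min_sE_{o,n}(\rho,Q,s),\label{e_F}\\
E_r(R)&\triangleq\sup_{0\le\rho\le1}\ \sup_{n\ge1}\ [F_n(\rho)-\rho R].
\end{align}
The maxima over $Q$ are attained, by continuity and compactness.

The channel has \emph{no ISI} if the transition probability $\sum_yP(y,s'|x,s)$ does not depend on $x$. We call such a channel \emph{indecomposable} if its state chain has a single ergodic class or, equivalently, a unique stationary distribution $\pi$. This includes every chain that forgets its initial state in the sense of \cite[Definition 1]{PWG06}, and it also allows periodic chains.

\section{Main Results}\label{s_main}

The following statements hold for every feedback function $z$.

\begin{itemize}
\item \textbf{Achievable rate} (Theorem \ref{t_ach} and Corollary \ref{c_lim}). For every FSC the limit $\uC\triangleq\lim_{N\to\infty}\uC_N$ exists, and $E_r(R)>0$ for $0\le R<\uC$. For every $E<E_r(R)$ and all large $N$, some $(N,\lceil2^{NR}\rceil)$ code has $P_{e,m}(s)\le2^{-NE}$ for all messages $m$ and all initial states $s$.

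\item \textbf{Converse} (Theorem \ref{t_conv} and Corollary \ref{c_lim}). For every FSC and every $\mu$, we have $C=\uC\le\liminf_{N\to\infty}C_N(\mu)$.

\item \textbf{Capacity} (Theorem \ref{t_cap}). For an indecomposable FSC without ISI,
\begin{equation}\label{e_cap}
C=\lim_{N\to\infty}\frac1N\max_{Q(x^N\|z^{N-1})}I_\pi(X^N\to Y^N).
\end{equation}
\end{itemize}

The preprint \cite{PWG06} does not specify the law of $S_0$ in (\ref{e_cap}), while the journal version \cite{PWG09} assumes stationarity, as we do. Example \ref{ex} shows that (\ref{e_cap}) can fail for other initial laws.

\section{Properties of Strategies and Directed Information}\label{s_prop}

A \emph{strategy} of length $n$ is a finite-valued random variable $U$, independent of $S_0$, together with maps $x_i(u,z^{i-1})$, $1\le i\le n$. Each value $u$ thus specifies a code-tree, and the encoder sends $X_i=x_i(U,Z^{i-1})$. We write $p$ for the PMF of $U$. A code with a uniformly distributed message is one example of a strategy. By the channel law,
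\begin{equation}\label{e_law}
P_\mu(y^i|u)=P_\mu\big(y^i\|x^i(u,z^{i-1})\big),\qquad 1\le i\le n.
\end{equation}
We say that the strategy \emph{induces}
\begin{equation}\label{e_induce}
Q(x^n\|z^{n-1})=\Pr\{x^n(U,z^{n-1})=x^n\},
\end{equation}
where $z^{n-1}$ is a fixed string and only $U$ is random.

\begin{lemma}\label{l_strategy}
The functions induced by strategies are exactly the causal input distributions. If $U$ induces $Q$, then for every $\mu$ the directed information under $Q$ is
\begin{equation}
I_\mu(X^n\to Y^n)=I_\mu(U;Y^n).
\end{equation}
\end{lemma}

\begin{proof}
The chain rule splits (\ref{e_induce}) into conditional PMFs, the $i$th of which involves only $x^i$ and $z^{i-1}$. So an induced function is a causal input distribution. Conversely, given $Q$, let $U$ be a table with independent entries $U[x^{i-1},z^{i-1}]\sim Q(\cdot|x^{i-1},z^{i-1})$, and let the encoder send the entry indexed by its past inputs and feedback. This strategy induces $Q$.

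By (\ref{e_law}) and (\ref{e_induce}), the strategy gives $(X^n,Y^n)$ the PMF $Q(x^n\|z^{n-1})P_\mu(y^n\|x^n)$. The vector $X^i$ is a function of $(U,Y^{i-1})$, and by (\ref{e_law}) the ratio $P_\mu(y^i|u)/P_\mu(y^{i-1}|u)$ depends on $u$ only through $x^i$. Hence $H(Y_i|U,Y^{i-1})=H(Y_i|X^i,Y^{i-1})$. Subtract both sides from $H(Y_i|Y^{i-1})$ and sum over $i$.
\end{proof}

\begin{lemma}\label{l_state}
For every strategy and every $\mu$,
\begin{equation}
I_\mu(U;Y^n)\le\sum_s\mu(s)I_s(U;Y^n)\le I_\mu(U;Y^n)+\log|\cS|.
\end{equation}
\end{lemma}

\begin{proof}
Since $U$ and $S_0$ are independent, the sum equals $I_\mu(U;Y^n,S_0)=I_\mu(U;Y^n)+I_\mu(U;S_0|Y^n)$. The last term lies between $0$ and $\log|\cS|$.
\end{proof}

\section{Proof of Achievability}\label{s_ach}

\subsection{Random generation of the coding scheme}

Fix positive integers $n,k,M$, a number $0\le\rho\le1$, and a strategy $U$ of length $n$ that induces $Q$. A code of length $kn$ is built from $k$ sub-blocks of length $n$. Let $\mathbf Y_j\in\mathcal Y^n$ be the output of sub-block $j$.

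\textbf{Encoding scheme.} For each of $2M$ messages $m$, draw $U_1(m),\dots,U_k(m)$, all independently with PMF $p$. To send $m$, follow the code-tree $U_j(m)$ during sub-block $j$, using only the feedback from that sub-block.

\textbf{Decoding scheme.} For $\mathbf y\in\mathcal Y^n$ put
\begin{equation}
g_s(u,\mathbf y)\triangleq\frac{P_s(\mathbf y|u)^{\frac1{1+\rho}}}{\sum_{u'}p(u')P_s(\mathbf y|u')^{\frac1{1+\rho}}},
\qquad
g(u,\mathbf y)\triangleq\frac1{|\cS|}\sum_sg_s(u,\mathbf y),
\end{equation}
with $g_s=0$ when the denominator vanishes. The decoder outputs the first message that maximizes
\begin{equation}
G_m\triangleq\prod_{j=1}^kg\big(U_j(m),\mathbf Y_j\big).
\end{equation}

We need two facts about this metric. First, because of the normalization,
\begin{equation}\label{e_one}
\sum_up(u)g(u,\mathbf y)\le1\qquad\text{for every }\mathbf y.
\end{equation}
Second, $g_s(U,Y^n)>0$ almost surely when $S_0=s$, and
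\begin{equation}\label{e_two}
\E_s\big[g_s(U,Y^n)^{-\rho}\big]
=\sum_{\mathbf y}\Big[\sum_up(u)P_s(\mathbf y|u)^{\frac1{1+\rho}}\Big]^{1+\rho}
=2^{-nE_{o,n}(\rho,Q,s)}.
\end{equation}
The first equality uses $1-\frac{\rho}{1+\rho}=\frac1{1+\rho}$, and the second follows from (\ref{e_law}) and (\ref{e_induce}).

\subsection{Decoding error bound}

\begin{theorem}\label{t_block}
For every FSC, all $n,k,M\ge1$ and every $0\le\rho\le1$, there is a $(kn,M)$ code with
\begin{equation}\label{e_block}
P_{e,m}(s)\le4|\cS|\,M^\rho\,2^{-knF_n(\rho)}\qquad\text{for all }m\text{ and }s.
\end{equation}
\end{theorem}

\begin{proof}
Use the scheme above with a $Q$ that attains the maximum in (\ref{e_F}). Since $g\ge g_s/|\cS|$, equation (\ref{e_two}) gives
\begin{equation}\label{e_unif}
\E_s\big[g(U,Y^n)^{-\rho}\big]\le|\cS|^\rho\,2^{-nE_{o,n}(\rho,Q,s)}\le2^{-nF_n(\rho)}\qquad\text{for every }s.
\end{equation}
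Suppose that $m$ is sent from any initial state $s$. Averaging over the random code,
\begin{equation}\label{e_chain}
\E[P_{e,m}(s)]
\overset{(a)}{\le}\E\Big[\min\Big\{1,\frac{2M}{G_m}\Big\}\Big]
\overset{(b)}{\le}(2M)^\rho\,\E\big[G_m^{-\rho}\big]
\overset{(c)}{\le}(2M)^\rho\,2^{-knF_n(\rho)}.
\end{equation}

For (a), condition on the output and on the code-trees of $m$. This fixes $G_m$, which is almost surely positive. The code-trees of any other message $m'$ remain independent with PMF $p$, so $G_{m'}$ has conditional mean at most $1$ by (\ref{e_one}). By Markov's inequality, $G_{m'}\ge G_m$ has conditional probability at most $1/G_m$. Now apply the union bound.

Inequality (b) is $\min\{1,t\}\le t^\rho$.

For (c), condition on the transmitted code-trees, the outputs and the states of the first $j-1$ sub-blocks. If they end in state $s'$, then $(U_j(m),\mathbf Y_j)$ has conditional PMF $p(u)P_{s'}(\mathbf y|u)$. By (\ref{e_unif}), the $j$th factor of $G_m^{-\rho}$ has conditional mean at most $2^{-nF_n(\rho)}$, whatever $s'$ is. Apply this for $j=k,k-1,\dots,1$.

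By (\ref{e_chain}), some code satisfies
\begin{equation}\label{e_avg}
\frac1{2M}\sum_{m=1}^{2M}\sum_sP_{e,m}(s)\le|\cS|(2M)^\rho\,2^{-knF_n(\rho)}.
\end{equation}
For at least $M$ messages, $\sum_sP_{e,m}(s)$ is at most twice the right side. Keep $M$ such messages and discard the rest, which does not increase their error probabilities.
\end{proof}

\emph{Remark:} Theorem \ref{t_block} also holds with the decoder of \cite{PWG06}, which is the ML decoder for a uniform initial state. That decoder minimizes the left side of (\ref{e_avg}), so it can be substituted before the messages are discarded.

\begin{theorem}\label{t_ach}
Let $R\ge0$ and $E<E_r(R)$. For all large $N$ there is an $(N,\lceil2^{NR}\rceil)$ code with $P_{e,m}(s)\le2^{-NE}$ for all $m$ and $s$. Moreover, $E_r(R)>0$ if $R<\uC_n-\frac1n\log|\cS|$ for some $n$.
\end{theorem}

\begin{proof}
Choose $n$ and $\rho$ with $F_n(\rho)-\rho R>E$. Apply Theorem \ref{t_block} with $k=\lfloor N/n\rfloor$ and $M=\lceil2^{NR}\rceil$, and ignore the last $N-kn$ channel uses. The bound (\ref{e_block}) is then at most $2^{-N[F_n(\rho)-\rho R]}$ times a constant independent of $N$. This proves the first claim.

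For the second claim, let $U$ induce a $Q$ that attains $\uC_n$, and let $\rho\downarrow0$. On the finitely many pairs with $p(u)P_s(\mathbf y|u)>0$, the metric $g_s(u,\mathbf y)$ tends to $P_s(\mathbf y|u)/P_s(\mathbf y)>0$, so
\begin{equation}
g_s(u,\mathbf y)^{-\rho}=1-\rho\ln\frac{P_s(\mathbf y|u)}{P_s(\mathbf y)}+o(\rho).
\end{equation}
Substituting in (\ref{e_two}) gives $nE_{o,n}(\rho,Q,s)=\rho I_s(U;Y^n)+o(\rho)$. By Lemma \ref{l_strategy}, $I_s(U;Y^n)\ge n\uC_n$ for every $s$. Hence $F_n(\rho)\ge\rho\big(\uC_n-\frac1n\log|\cS|\big)+o(\rho)$, which exceeds $\rho R$ for small $\rho>0$.
\end{proof}

\section{Upper Bound on the Feedback Capacity}\label{s_conv}

\begin{theorem}\label{t_conv}
For every FSC and every $\mu$, we have $C\le\liminf_N\uC_N$ and $C\le\liminf_NC_N(\mu)$.
\end{theorem}

\begin{proof}
Take an $(N,M)$ code with all $P_{e,m}(s)\le\epsilon$, and let $U$ be a uniformly distributed message. This is a strategy, and the $Q$ that it induces does not depend on the initial state. For every $\mu$, Fano's inequality and Lemma \ref{l_strategy} give
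\begin{equation}\label{e_fano}
(1-\epsilon)\log M-1\le I_\mu(U;Y^N)=I_\mu(X^N\to Y^N).
\end{equation}
So the left side is at most $NC_N(\mu)$. Applying (\ref{e_fano}) to each point mass shows that it is also at most $N\uC_N$. For an achievable rate $R$, take $M=\lceil2^{NR}\rceil$ and $\epsilon\to0$, divide by $N$, and let $N\to\infty$.
\end{proof}

\emph{Remark:} Inequality (\ref{e_fano}) needs only that the error probability, averaged over the message and over $S_0\sim\mu$, be at most $\epsilon$. The second bound of the theorem therefore holds under this weaker criterion too.

\begin{corollary}\label{c_lim}
For every FSC the limit $\uC=\lim_N\uC_N$ exists, and
\begin{equation}
C=\uC=\sup_n\Big[\uC_n-\frac{\log|\cS|}{n}\Big].
\end{equation}
In particular, $E_r(R)>0$ for $0\le R<\uC$.
\end{corollary}

\begin{proof}
Call the supremum $L$. Theorems \ref{t_ach} and \ref{t_conv} give $L\le C\le\liminf_N\uC_N$. Since $\frac1N\log|\cS|\to0$, we also have $\limsup_N\uC_N\le L$. The last statement now follows from Theorem \ref{t_ach}.
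\end{proof}

\section{Indecomposable FSC without ISI}\label{s_ind}

The encoder can make the state nearly stationary by waiting before it starts. The argument uses only what happens while the encoder waits, so we state the theorem under a weaker hypothesis.

\begin{theorem}\label{t_cap}
Suppose that, for some input letter $x_*$, the matrix $A(s,s')=\sum_yP(y,s'|x_*,s)$ has a unique stationary distribution $\pi$. Then $\lim_NC_N(\pi)$ exists and equals $C$. In particular, (\ref{e_cap}) holds for every indecomposable FSC without ISI.
\end{theorem}

\begin{proof}
By Theorem \ref{t_conv}, it suffices to show that $C\ge\limsup_nC_n(\pi)$.

Let $\nu_s=\frac1\ell\sum_{t=1}^\ell A^t(s,\cdot)$. Since $\|\nu_sA-\nu_s\|_1\le2/\ell$, every limit point of $\nu_s$ as $\ell\to\infty$ is stationary, and so $\nu_s\to\pi$. Given $0<\epsilon<1$, fix $\ell$ such that $\nu_s(s')\ge(1-\epsilon)\pi(s')$ for all $s,s'$.

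Let $U$ be a strategy of length $n$ that attains $C_n(\pi)$, and let $T$ be independent and uniform on $\{1,\dots,\ell\}$. Define a strategy $(T,U)$ of length $\ell+n$ as follows. Send $x_*$ for $T$ steps, then follow $U$ for $n$ steps using only the feedback from those steps, and send $x_*$ for the remaining time. Then
\begin{align}
(\ell+n)\,\uC_{\ell+n}
&\overset{(a)}{\ge}\min_sI_s(T,U;Y^{\ell+n})\nonumber\\
&\overset{(b)}{\ge}\min_sI_s(U;Y_{T+1}^{T+n})\nonumber\\
&\overset{(c)}{=}\min_sI_{\nu_s}(U;Y^n)\nonumber\\
&\overset{(d)}{\ge}(1-\epsilon)\sum_{s'}\pi(s')I_{s'}(U;Y^n)-\log|\cS|\nonumber\\
&\overset{(e)}{\ge}(1-\epsilon)\,nC_n(\pi)-\log|\cS|.
\end{align}
Step (a) is Lemma \ref{l_strategy}. Step (b) holds because $I(T,U;Y^{\ell+n})\ge I(U;Y^{\ell+n}|T)=I(U;Y^{\ell+n},T)$, and $Y_{T+1}^{T+n}$ is a function of $(Y^{\ell+n},T)$. Step (c) holds because $U$ is started in the state $S_T$, which has PMF $\nu_s$ and is independent of $U$. Step (d) uses the right inequality of Lemma \ref{l_state} and the choice of $\ell$. Step (e) uses the left inequality of that lemma.

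Divide by $n$ and let $n\to\infty$ with $\ell$ fixed. By Corollary \ref{c_lim}, $C\ge(1-\epsilon)\limsup_nC_n(\pi)$, and $\epsilon$ is arbitrary.
\end{proof}

The following example is not used in the proofs. It shows that $\pi$ cannot be replaced by an arbitrary initial law, even one of full support.

\begin{example}\label{ex}
Let $\mathcal X=\cS=\mathbb Z_3$, and let $S_1,S_2,\dots$ be independent and uniform, regardless of the inputs and of $S_0$. The output is $Y_i=(Z_i,V_i)$, where
\begin{equation}
Z_i=S_i-S_{i-1},\qquad V_i=\mathbf 1\{X_i=S_{i-1}\},
\end{equation}
and only $Z_i$ is fed back. This FSC is indecomposable and has no ISI.

Under any strategy and from any initial state, $Z^N$ is uniform and independent of $U$. So the law of $D_i=X_i-(Z_1+\dots+Z_{i-1})$ does not depend on the initial state, and $V_i=\mathbf 1\{D_i=S_0\}$. Let $h$ be the binary entropy function. By concavity of $h$,
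\begin{equation}
\min_sI_s(U;Y^N)\le\frac13\sum_sH_s(V^N)\le\sum_{i=1}^N\frac13\sum_sh\big(\Pr\{D_i=s\}\big)\le Nh(1/3).
\end{equation}
Thus $C=\uC\le h(1/3)<0.92$.

On the other hand, let $U$ consist of $N$ independent fair bits $U_i\in\{0,1\}$, and send $X_i=U_i+Z_1+\dots+Z_{i-1}$. If $S_0=0$, then $V_i=1-U_i$, so $I_0(U;Y^N)=N$. By Lemma \ref{l_state}, $\liminf_NC_N(\mu)\ge\mu(0)$, which exceeds $C$ whenever $\mu(0)\ge0.92$.

The example also contradicts the assertion of \cite[Theorem 16]{PWG06} that, for such channels, the best and worst initial states give the same limit. The chain forgets $S_0$ in one step, but an encoder that knows $S_0$ can track the state forever.
\end{example}

\section{Conclusion and Future Work}\label{s_concl}

A single product metric gives the achievable rate and the error exponent for every FSC with time-invariant deterministic feedback. Fano's inequality then shows that the limit $\uC$ exists and is the capacity, and a random delay turns it into formula (\ref{e_cap}). Theorem \ref{t_cap} also covers every FSC with ISI that is indecomposable in Gallager's sense \cite{Gallager68}, with $\pi$ taken to be the stationary law under a constant input. We have not revisited the applications to side information and source-channel separation given in \cite{PWG06}. In view of Example \ref{ex}, it would be interesting to characterize the feedback functions for which (\ref{e_cap}) holds with every initial law.

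\end{document}
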